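\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\newcommand{\pb}{\textsc{Diameter-Tree}\xspace}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\heading}[1]{\vspace{.25cm}\noindent\textbf{#1.}}

\title{Simpler algorithms for spanning trees\\ of minimum reload cost diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In an edge-colored graph with reload costs, a path pays at each
inner vertex an amount determined by the colors of its two edges there. The
\pb problem asks for a spanning tree whose most expensive path is as cheap as
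possible. Baste, G\"oz\"upek, Paul, Sau, Shalom, and Thilikos~(2017) showed
that it is \textsf{FPT} in the solution cost $k$, the treewidth $\tw$, and the
maximum degree $\Delta$ taken together. We give a short proof of this theorem.
Splitting the budget $k$ between the two ends of every tree edge turns the
diameter bound into a condition on single vertices, and the dynamic program
then consists of one rule. The running time drops from
$(k^{\Delta\cdot\tw}\cdot\Delta\cdot\tw)^{\Ocal(\tw)}\cdot n^{\Ocal(1)}$ to
$((k+2)^{\Delta}\cdot\tw)^{\Ocal(\tw)}\cdot n$. We also give a short proof of
their other algorithmic theorem, polynomial-time solvability on cactus graphs,
and save a factor of $n$ in its running time.
\end{abstract}

\section{Introduction}\label{sec:intro}

In some networks it is cheap to move along a carrier and expensive to change
carriers: data must be converted from one technology to another, or cargo
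moved from a train to a ship. Wirth and Steffan~\cite{WS} modeled this by
coloring the edges of a graph and charging a \emph{reload cost} for each pair
of consecutive edges of a path. Their problem, called \pb, is to find a
spanning tree of smallest diameter under these costs (precise definitions are
in Section~\ref{sec:prelim}). They proved it hard to approximate for maximum
degree~5, and polynomial for maximum degree~3 under the triangle inequality.
Galbiati~\cite{Ga} obtained inapproximability for maximum degree~4.

Baste \emph{et al}.~\cite{BGPSST} studied three parameters: the cost $k$ of
the solution, the treewidth $\tw$, and the maximum degree $\Delta$. Short
reductions show that the problem stays \textsf{NP}-hard when any two of them
are constant. The bulk of their work goes into two algorithms, an \textsf{FPT}
algorithm for all three parameters together and a polynomial-time algorithm on
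cacti. We know of no other proof of either result.

\heading{Our results} We reprove both algorithmic theorems, with the better
bounds listed in Table~\ref{tab:results}. No result of~\cite{BGPSST} is used.
The only subroutines, both of which are needed there too, compute a tree
decomposition and solve \textsc{2-Sat}.

\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|}
\hline
Graphs & Baste \emph{et al}.~\cite{BGPSST} & This article\\
\hline\hline
All & $(k^{\Delta\cdot\tw}\cdot\Delta\cdot\tw)^{\Ocal(\tw)}\cdot n^{\Ocal(1)}$ (Thm~5)
    & $((k+2)^{\Delta}\cdot\tw)^{\Ocal(\tw)}\cdot n$ (Thm~\ref{thm:fpt})\\
\hline
Cacti & $\Ocal(n^4\log^2\opt)$ (Thm~4)
      & $\Ocal(n^3\log^2(\opt+2))$ (Thm~\ref{thm:cactus})\\
\hline
\end{tabular}
\caption{Running times, with $\opt$ the optimal diameter. Theorem numbers and
descriptions of the proofs of~\cite{BGPSST} refer to its arXiv version.}
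\label{tab:results}
\end{table}

Our main contribution is the proof of the \textsf{FPT} theorem. The algorithm
of~\cite{BGPSST} compresses each partial solution into a small forest, stores
the costs from every bag vertex to every piece of that forest, and recomputes
these data at each kind of node of a nice tree decomposition. We need none of
this. A tree has diameter at most $k$ exactly when $k$ can be split into two
shares on each edge, one for each end, so that any two shares at a vertex,
plus the reload cost between their edges, add up to at most $k$. The algorithm
guesses the shares and never updates them. All it does with adjacent bags is
to test that their guesses agree.

On cacti we keep the plan of~\cite{BGPSST}, which is to work bottom-up using
\textsc{2-Sat} and binary search. The simplification is to advance by one edge
at a time instead of one block. A subproblem then has a single numerical
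value, and a single recurrence covers both bridges and cycles.

Several other ingredients are borrowed. Certifying a global property by labels
that neighbors can check is the idea of proof labeling schemes~\cite{KKP};
see~\cite{Se} for the ordinary diameter of a tree, and~\cite{BG} for locally
checkable problems on graphs of bounded treewidth. We exclude cycles by
ordering each bag, as Bonamy \emph{et al}.~\cite{BKNPSW} do for
\textsc{Directed Feedback Vertex Set}. The rule that combines the bags is the
usual one for tree-structured constraint networks~\cite{DP}.

\heading{Organization of the paper} Section~\ref{sec:prelim} fixes the
notation. Sections~\ref{sec:cactus} and~\ref{sec:fpt} treat cacti and general
graphs, respectively, and can be read independently.
Section~\ref{sec:conclusion} contains some final comments.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Graphs and sets.} The input graph $G$ is simple and connected
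and has $n\ge2$ vertices. We write $uv$ for the edge $\{u,v\}$, $N_G(v)$ for
the set of neighbors of $v$, and $[0,k]$ for $\{0,1,\ldots,k\}$. An addition
or comparison of costs counts as one step.

\heading{Reload costs and heights} The edges of $G$ are colored, and a
symmetric function assigns a nonnegative integer to each pair of colors. Let
$c(e,f)$ be its value on the colors of the edges $e$ and $f$. A path $P$ with
consecutive edges $e_1,\ldots,e_\ell$ has \emph{cost}
$c(P)=\sum_{i=1}^{\ell-1}c(e_i,e_{i+1})$, which is $0$ if $\ell\le1$. The
\emph{diameter} $\diam(T)$ of a tree $T\subseteq G$ is the largest cost of a
path in $T$. In \pb one seeks a spanning tree of $G$ of minimum diameter; this
minimum is denoted by $\opt$.

For an edge $uv$ of $T$, the \emph{height} $\hgt_T(u,v)$ is the largest cost
of a path of $T$ whose first two vertices are $u,v$, in this order. It lies in
$[0,\diam(T)]$. If $u$ and $w$ are distinct neighbors of $v$ in $T$, then
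concatenating paths at $v$ gives
\begin{align}
c(uv,vw)+\hgt_T(v,w)&\le\hgt_T(u,v),\label{eq:extend}\\
\hgt_T(v,u)+c(uv,vw)+\hgt_T(v,w)&\le\diam(T).\label{eq:join}
\end{align}

\heading{Tree decompositions} A \emph{tree decomposition} of $G$ is a rooted
tree with a \emph{bag} $X_t\subseteq V(G)$ at each node $t$, such that every
edge lies in some bag and the nodes whose bags contain any given vertex form a
nonempty subtree. The \emph{treewidth} $\tw$ is the least $w$ for which there
is such a decomposition with bags of size at most $w+1$. One with bags of size
at most $5\tw+5$ can be computed in time $2^{\Ocal(\tw)}\cdot n$~\cite{BDDFLP}.

Let $V_t$ be the union of the bags at $t$ and its descendants. The definition
immediately implies the following for every child $s$ of $t$.
\begin{itemize}
\item[$(\ast)$] A vertex of $V_s$ that also occurs in a bag outside the subtree
of $s$ belongs to $X_s\cap X_t$. Hence the vertices of $V_s\setminus X_t$ have
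no neighbors outside $V_s$.
\end{itemize}

\section{A simpler algorithm on cactus graphs}\label{sec:cactus}

A \emph{cactus} is a graph each of whose blocks is an edge or a cycle. Thus two
vertices of one block are joined by at most two paths. On reaching a vertex
$v$, the algorithm chooses one such path from $v$ to every other vertex of the
blocks hanging at $v$. These are binary choices that interact only in pairs,
so they form an instance of \textsc{2-Sat}.

\begin{theorem}\label{thm:cactus}
On cacti, a spanning tree of minimum reload cost diameter can be found in time
$\Ocal(n^3\log^2(\opt+2))$.
\end{theorem}

\begin{proof}
We first decide, for a given $k\ge0$, whether $\opt\le k$. Attach a new leaf
$r$ to $G$ by an edge of a new color, all of whose reload costs are $0$. This
does not change $\opt$. The \emph{anchor} of a block is its vertex nearest to
$r$ in number of edges. Every vertex $v\ne r$ is a non-anchor vertex of exactly
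one block. Let $W_v$ be the set of non-anchor vertices of the blocks anchored
at $v$. Let $G_v$ be the part of $G$ hanging at $v$, that is, the union of $v$,
the blocks anchored at $v$, and the graphs $G_w$ for $w\in W_v$. The latter
graphs are pairwise disjoint.

A \emph{route} is a path $P=v_0v_1\cdots v_\ell$, with $\ell\ge1$, that lies in
one block and in which none of $v_1,\ldots,v_\ell$ is the anchor of that block.
Put
\[
e(P)=v_0v_1,\qquad G_P=P\cup G_{v_1}\cup\cdots\cup G_{v_\ell},
\]
and observe that $e(P)$ is the only edge of $G_P$ at $v_0$. We will compute
\[
h(P)=\min\{\hgt_T(v_0,v_1)\mid T\text{ is a spanning tree of }G_P
\text{ with }\diam(T)\le k\},
\]
where $\min\emptyset=\infty$. For the one-edge route $P$ starting at $r$ we
have $G_P=G$, so its value is finite if and only if $\opt\le k$.

Fix a route $P=v_0v_1\cdots v_\ell$ and let $v=v_1$. A \emph{selection}
consists of one of the at most two routes from $v$ to $w$ for each $w\in W_v$,
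together with the route $v_1\cdots v_\ell$ if $\ell\ge2$. For every route $Q$
that can be selected, $G_Q$ is a subgraph of $G_P-v_0$.

\begin{claim}\label{cl:cactus}
Let $d\in[0,k]$. Then $h(P)\le d$ if and only if some selection satisfies
\begin{align}
c(e(P),e(Q))+h(Q)&\le d &&\text{for all selected }Q,\label{eq:one}\\
h(Q)+c(e(Q),e(Q'))+h(Q')&\le k
  &&\text{for all selected }Q,Q'\text{ with }e(Q)\ne e(Q').\label{eq:two}
\end{align}
\end{claim}

\begin{proof}
Suppose that $T$ attains $h(P)\le d$, and select the routes that lie in $T$.
For a selected route $Q$, the forest $T\cap G_Q$ is a spanning tree of $G_Q$,
because it contains $Q$ and each $G_w$ is attached to the rest of $G$ only at
$w$. Its diameter is at most $k$, so $h(Q)\le\hgt_T(v,q)$, where $e(Q)=vq$.
Now \eqref{eq:one} follows from~\eqref{eq:extend}, and \eqref{eq:two}
from~\eqref{eq:join}.

Conversely, take a selection satisfying \eqref{eq:one} and~\eqref{eq:two}. For
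each cycle $vw_1\cdots w_mv$ anchored at $v$, let $i$ be the largest index such
that $vw_1\cdots w_i$ is selected, with $i=0$ if there is none. If $i<m$, the
route selected for $w_{i+1}$ must be $vw_m\cdots w_{i+1}$. Keep these one or
two routes and discard the other routes of that cycle. The graphs $G_Q$ of the
remaining routes pairwise meet only in $v$, and together with the edge $v_0v$
they cover $V(G_P)$.

By~\eqref{eq:one}, each remaining $h(Q)$ is finite; let $T_Q$ attain it. The
trees $T_Q$ and the edge $v_0v$ form a spanning tree $T$ of $G_P$. A path of
$T$ starting at $v_0$ costs at most $d\le k$ by~\eqref{eq:one}. A path avoiding
$v_0$ either stays in one $T_Q$, whose diameter is at most $k$, or passes
through $v$ from some $T_Q$ to another $T_{Q'}$, and then costs at most $k$
by~\eqref{eq:two}. Hence $h(P)\le d$.
\end{proof}

To test the condition of Claim~\ref{cl:cactus}, take a Boolean variable for
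each route that can be selected. Each choice in the definition of a selection
gives a clause of one or two positive literals. Each route
violating~\eqref{eq:one}, and each pair violating~\eqref{eq:two}, gives a
clause of one or two negative literals. This \textsc{2-Sat} formula is
satisfiable exactly when the condition holds. It has size
$\Ocal((|W_v|+1)^2)$ and is solved in linear time~\cite{APT}. We can therefore
compute all values $h(P)$, in increasing order of $|V(G_P)|$, by binary search
on $d$. The stored selections yield the corresponding trees.

Each vertex $v$ is the second vertex of $\Ocal(n)$ routes, and
$\sum_v(|W_v|+1)^2=\Ocal(n^2)$ since the sets $W_v$ are disjoint. So one value
of $k$ takes time $\Ocal(n^3\log(k+2))$. Doubling $k$ and then bisecting finds
$\opt$ in $\Ocal(\log(\opt+2))$ rounds.
\end{proof}

\section{A simpler FPT algorithm parameterized by
\texorpdfstring{$k+\tw+\Delta$}{k+tw+Delta}}\label{sec:fpt}

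We now turn to arbitrary graphs. A solution will be described by parent
pointers, a linear order that prevents the pointers from forming a cycle, and
the shares mentioned in the introduction. Every condition on these data
involves one vertex or two adjacent vertices, and so can be checked inside a
bag.

\begin{theorem}\label{thm:fpt}
Given an instance of \pb and an integer $k\ge0$, one can find a spanning tree
of diameter at most $k$, or decide that there is none, in time
$((k+2)^{\Delta}\cdot\tw)^{\Ocal(\tw)}\cdot n$. Thus the problem is
\textsf{FPT} with parameter $k+\tw+\Delta$.
\end{theorem}

\begin{proof}
Fix a vertex $r$. A \emph{label} of a vertex $v$ consists of a set
$A_v\subseteq N_G(v)$, a \emph{parent} $p(v)\in A_v$ if $v\ne r$, and a
\emph{share} $x_v(u)\in[0,k]$ for each $u\in A_v$, such that
\begin{equation}\label{eq:vertex}
x_v(u)+c(uv,vw)+x_v(w)\le k\qquad\text{for all distinct }u,w\in A_v.
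\end{equation}
A \emph{certificate} on a set $S\subseteq V(G)$ consists of a linear order $<$
on $S$ and a label for each vertex of $S$, such that
\begin{equation}\label{eq:edge}
u<v,\quad v\in A_u,\quad\text{and}\quad x_u(v)+x_v(u)=k
\qquad\text{whenever }u,v\in S\text{ and }u=p(v).
\end{equation}
A certificate on $S$ restricts to a certificate on any subset of $S$. Two
certificates \emph{agree} if they have the same restriction to the
intersection of their sets.

\begin{claim}\label{cl:cert}
$G$ has a spanning tree of diameter at most $k$ if and only if there is a
certificate on $V(G)$.
\end{claim}

\begin{proof}
Let $T$ be such a tree, rooted at $r$. Let $A_v=N_T(v)$, let $p(v)$ be the
parent of $v$ in $T$, and order the vertices so that parents precede their
children. For $u=p(v)$ put
\[
x_u(v)=\hgt_T(u,v)\qquad\text{and}\qquad x_v(u)=k-\hgt_T(u,v).
\]
The shares lie in $[0,k]$, and \eqref{eq:edge} holds.
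Inequality~\eqref{eq:vertex} follows from~\eqref{eq:join} when $u$ and $w$ are
both children of $v$. When one of them, say $u$, is the parent of $v$, it is
exactly~\eqref{eq:extend}.

Conversely, take a certificate on $V(G)$. Following parents from any vertex
descends in the order, and so ends at $r$. The $n-1$ edges $vp(v)$ therefore
form a spanning tree $T$. Let $P=v_0\cdots v_\ell$ be a path of $T$ with
$\ell\ge2$, and add up \eqref{eq:vertex} over its $\ell-1$ inner vertices, each
taken with its two neighbors on $P$. Each of the $\ell-2$ inner edges
contributes both of its shares, which sum to $k$. Hence
\[
x_{v_1}(v_0)+c(P)+(\ell-2)k+x_{v_{\ell-1}}(v_\ell)\le(\ell-1)k.
\]
As shares are nonnegative, $c(P)\le k$.
\end{proof}

\begin{claim}\label{cl:glue}
If no edge joins $S\setminus S'$ to $S'\setminus S$, then any two agreeing
certificates on $S$ and $S'$ have a common extension to a certificate on
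$S\cup S'$.
\end{claim}

\begin{proof}
Keep all labels. The vertices of $S\cap S'$ appear in the same sequence in both
orders and cut them into corresponding gaps. Merge the orders by listing, in
each gap, first the vertices of $S\setminus S'$ and then those of
$S'\setminus S$, each in their own order. Condition~\eqref{eq:edge} concerns
two adjacent vertices. They lie both in $S$ or both in $S'$, so it still holds.
\end{proof}

Compute a tree decomposition with bags of size at most $b=5\tw+5$. For a node
$t$, let $\Rcal_t$ be the set of certificates on $X_t$ that extend to
certificates on $V_t$. The algorithm computes these sets bottom-up by the
following rule.
\begin{quote}
\emph{A certificate $\sigma$ on $X_t$ belongs to $\Rcal_t$ if and only if, for
every child $s$ of $t$, it agrees with some member of $\Rcal_s$.}
\end{quote}
For necessity, restrict an extension of $\sigma$ to $V_s$ and then to $X_s$.
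For sufficiency, extend the chosen member of each $\Rcal_s$ to $V_s$, and glue
these extensions to $\sigma$ one child at a time. When $s$ is treated,
property~$(\ast)$ shows that the set $S\supseteq X_t$ covered so far meets
$V_s$ exactly in $X_s\cap X_t$, and that no edge joins $V_s\setminus S$ to
$S\setminus V_s$. So Claim~\ref{cl:glue} applies.

By Claim~\ref{cl:cert}, the desired tree exists if and only if the set at the
root is nonempty. In that case, choosing agreeing members from the root
downwards gives its parent pointers.

A vertex has at most $\Delta(k+2)^\Delta$ labels, so a bag has at most
$M=(b\,\Delta\,(k+2)^\Delta)^b$ certificates. The decomposition has at most
$2^{\Ocal(\tw)}\cdot n$ nodes. Listing the certificates of a bag and comparing
them with those of its parent takes time $M^2(b\Delta)^{\Ocal(1)}$. Since
$\Delta\le(k+2)^\Delta$, the total is
$((k+2)^{\Delta}\cdot\tw)^{\Ocal(\tw)}\cdot n$.
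\end{proof}

For $k\ge2$ we have $k+2\le k^2$, so Theorem~\ref{thm:fpt} implies the bound
of~\cite[Theorem~5]{BGPSST}. The same holds for $k\le1$, where that bound has
to be read with $2$ in place of $k$, because its derivation absorbs a factor
$2^{\Delta\cdot\tw}$ into the power of $k$. Trying $k=0,1,2,\ldots$ finds an
optimal tree within the bound of Theorem~\ref{thm:fpt} for $k=\opt$. As $\opt$
is at most $n$ times the largest reload cost, we also recover the \textsf{XP}
result of~\cite[Corollary~1]{BGPSST}, with a smaller exponent.

\begin{corollary}\label{cor:xp}
Instances of \pb whose reload costs are at most $n^{\Ocal(1)}$ can be solved in
time $n^{\Ocal(\Delta\cdot\tw)}$.
\end{corollary}

\section{Concluding remarks}\label{sec:conclusion}

Both algorithms come from inequalities \eqref{eq:extend} and~\eqref{eq:join},
which let one number per tree edge control the diameter. On a cactus the best
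value of that number can be computed, and on a general graph it is guessed.
Since a bag meets $\Ocal(\Delta\cdot\tw)$ edges, the exponent of $k+2$ is
$\Ocal(\Delta\cdot\tw)$, whereas storing costs for pairs leads to
$\Ocal(\Delta\cdot\tw^2)$. With polynomially bounded costs the problem is
\textsf{W}[1]-hard for the parameter $\tw+\Delta$~\cite[Theorem~6]{BGPSST}, so
the exponent in Corollary~\ref{cor:xp} is unlikely to be replaceable by a
constant. We do not know whether it can be lowered to $\Ocal(\Delta+\tw)$.

\end{document}
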